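\documentclass[prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Quantum Tunneling of Spin-1 Particles at the Mass Threshold of a 5D
Einstein-Yang-Mills-Gauss-Bonnet Black Hole and the Approach to a Remnant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hawking emission of a Proca field of mass $m$ from the five-dimensional
Einstein--Yang--Mills--Gauss--Bonnet (5D EYMGB) black hole of charge $Q$, without expanding the
field equation in $\hbar$. We prove that the logarithm in the metric gives every greybody factor a
strictly positive limit at the threshold $\omega=m$, for every mass, multipole and polarization.
The emission spectrum therefore begins with a finite jump. We obtain the tunneling exponent
uniformly across the threshold region, where it passes from the Wigner power law to a plateau
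$-2\Lambda^{3}/(3m^{2}Q^{2})$, with $\Lambda$ fixed by the multipole and the polarization. We also
find the asymptotic height of the jump, including its prefactor, for light and for heavy fields.
These results give the low-temperature luminosity and, for adiabatic evaporation, the law by which
the black hole approaches an extremal remnant.
\end{abstract}
\maketitle

\section{Introduction}

The thermal radiation of black holes \cite{hawking} can be pictured as tunneling through the
horizon \cite{pw,sp}. The Hamilton--Jacobi form of this picture has been applied to vector
particles \cite{kruglov}, and it gives the same temperature for every spin \cite{erbin}. Banerjee
and Majhi proposed corrections of higher order in $\hbar$ \cite{bm}, but Yale showed that the
temperature receives none on a fixed background \cite{yale}. The mass and spin of the particle enter
through the greybody factors $\Gamma$, the probabilities of crossing the barrier between the horizon
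and infinity. The energy flux is \cite{hawking,hsw}
\begin{equation}
\mathcal{L}=\frac{1}{2\pi}\int_m^\infty\frac{\omega N(\omega)}{e^{\omega/T}-1}\,\dd\omega,
\qquad N(\omega)=\sum_{\rm channels}d\,\Gamma(\omega),\label{flux}
\end{equation}
where $d$ is the degeneracy of a channel. We take Eq.~(\ref{flux}) as our starting point and set
$\hbar$, the speed of light and Boltzmann's constant equal to one.

The 5D EYMGB black hole was found by Mazharimousavi and Halilsoy \cite{mh}. Jusufi \cite{jusufi}
recovered its temperature from the leading WKB order of the Proca equation and asked whether the
mass and spin of the particles matter. He also argued for a remnant, using the expansion of
Ref.~\cite{bm} with a coefficient assumed from the four-dimensional theory. That calculation gives
the Boltzmann factor in Eq.~(\ref{flux}) but leaves $N(\omega)$ undetermined. When $T\ll m$, the
flux is controlled by $N(\omega)$ near $\omega=m$.

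Proca greybody factors have been computed numerically for Schwarzschild--Tangherlini black holes by
Herdeiro, Sampaio and Wang \cite{hsw}. The separation found by Frolov, Krtou\v{s},
Kubiz\v{n}\'ak and Santos (FKKS) \cite{fkks}, following Lunin \cite{lunin}, has since been used for
the Schwarzschild \cite{schw} and Kerr \cite{kerr} spectra. The threshold behavior depends on the
tail of the potential. In four dimensions the $1/r$ tail keeps $\Gamma$ nonzero \cite{unruh}, and
scattering theory is regular at zero energy for attractive tails $r^{-\delta}$ with $0<\delta<2$
\cite{ds}. For a $1/r^2$ tail, transmission vanishes as a power unless the attraction exceeds a
critical strength, above which scattering oscillates as the threshold is approached \cite{mef,sw}.
This is the 5D vacuum case, where nonzero threshold values were seen numerically for large masses
and low multipoles \cite{hsw}. The EYMGB tail, $-r^{-2}\ln r$, belongs to neither class.

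In this paper we solve the threshold problem for this tail. Let $k=\sqrt{\omega^2-m^2}$. Each
channel has an index $\Lambda$, which at threshold equals $\ell$, $\ell+1$ or $\ell+2$ according to
the polarization. We prove the following.
\begin{enumerate}
\item For all $m>0$, every $\Gamma$ has a limit $\Gamma^0>0$ as $k\to0$, and $N(\omega)$ has a
limit $N_0\in(0,\infty)$. The limits are locally uniform in the horizon radius, up to and including
extremality.
\item The tunneling exponent is given by Eq.~(\ref{main}), uniformly for $0\le k\le m$. In
particular,
\[
\ln\Gamma^0=-\frac{2\Lambda^3}{3m^2Q^2}+O\Big(\Lambda\ln\frac{\Lambda}{mQ}\Big).
\]
\item For light fields $N_0$ is proportional to $m^3e^{-2/(3m^2Q^2)}$, and for heavy fields it is
proportional to $m^3$. The constants are given in Eqs.~(\ref{light}) and (\ref{heavy}).
\item Near extremality the luminosity obeys Eq.~(\ref{lum}), and adiabatic evaporation obeys
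Eq.~(\ref{late}).
\end{enumerate}
To our knowledge these results are new. The decoupling of the field equation and the general
transfer-matrix bounds that we use are adaptations of known methods.

Section II collects the properties of the metric. Section III reduces the Proca equation to radial
equations. Section IV proves the threshold laws, Section V applies them to evaporation, and Section
VI discusses their scope.

\section{The 5D EYMGB Black Hole and Its Logarithmic Tail}

The metric of Ref.~\cite{mh} is $-F\dd t^2+\dd r^2/F+r^2\dd\Omega_3^2$. On the branch with an
Einstein limit, $F=1-\psi$, where $\psi$ is the positive root of
\begin{equation}
r^2\psi+2\alpha\psi^2=\mu_h+2Q^2\rho,\qquad \mu_h=r_h^2+2\alpha,\qquad\rho=\ln(r/r_h).\label{metric}
\end{equation}
Here $\alpha\ge0$ is the Gauss--Bonnet coupling and $r_h\ge Q>0$ is the horizon radius. The
temperature is
\begin{equation}
T=\frac{r_h^2-Q^2}{2\pi r_h(r_h^2+4\alpha)},\label{temp}
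\end{equation}
so $r_h=Q$ is extremal. Put $U=r^2\psi$ and let a dot denote $\dd/\dd\rho$. Then
\begin{equation}
\dot\psi=-\frac{2(U-Q^2)}{r^2+4\alpha\psi},\qquad \dot U=2Q^2-4\alpha\psi\dot\psi .\label{dots}
\end{equation}
Since $U(r_h)\ge Q^2$, it follows that $\dot U\ge2Q^2$, that $|\dot\psi|\le2\psi$, and that $F$
increases from $0$ to $1$. Moreover $U=\mu_h+2Q^2\rho+O(\psi^2)$, and this may be differentiated.

In the proofs we use $Q$ as the unit of length and restrict $r_h$ and $\alpha$ to a bounded set.
The positive constants $c,C$ depend only on that set and on any stated bound on $m$.
Equation~(\ref{dots}) gives
\begin{equation}
F\ge c\min\{1,(r-r_h)^2\},\label{Flow}
\end{equation}
including at extremality. We fix $R\ge r_h+1$ such that $F\ge3/4$ and $\dot U\le3$ for $r\ge R$.

We shall also need the function $H=U/F$ and its minimum,
\begin{equation}
\beta_0^2=\min_{r>r_h}H .\label{beta0}
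\end{equation}
A classical particle falling from rest at infinity is captured if its angular momentum per unit mass
is below $\beta_0$. The function $H$ diverges at both ends, and we now show that it has only one
critical point.

By Eq.~(\ref{dots}), $\dot H$ has the sign of $\Theta=Q^2/\psi+4\alpha\psi F-U$. Put
$\tau=4\alpha F/r^2$ and $\theta=Q^2/r^2$. At a zero of $\Theta$ one finds
\[
\theta=\psi^2(1-\tau),\qquad \dot\psi=-2\psi F,\qquad
\dot\Theta=2U\,[\,1-2\psi-\tau(2-3\psi)\,].
\]
The inequality $r_h^2-2Q^2\ln(r_h/Q)\ge Q^2$ and Eq.~(\ref{metric}) give
\begin{equation}
\psi-\tfrac12\tau(1+\psi)-\theta(1-\ln\theta)\ge0 .\label{conv}
\end{equation}
With $\theta=\psi^2(1-\tau)$, the left side is convex in $\tau\in[0,1]$ and negative at $\tau=1$.
It is therefore nonnegative at $\tau=0$, which means $\psi(1-2\ln\psi)\le1$. This concave function
equals $1$ at $\psi=1$ and exceeds $1$ at $\psi=1/3$, so $\psi<1/3$. Then $1-\ln\theta>3$, and
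Eq.~(\ref{conv}) yields
\[
\tau\le\frac{\psi-3\psi^2}{(1+\psi)/2-3\psi^2}\le\frac{1/12}{1/3}=\frac14 .
\]
Hence $\dot\Theta>0$ at every zero, and there is only one.

\section{Radial Equations for Massive Spin-1 Particles}

The Proca equation is $\nabla_a(\nabla^aA^b-\nabla^bA^a)=m^2A^b$. Let $x$ be the tortoise
coordinate, $\dd x=\dd r/F$, and let a prime denote $\dd/\dd x$. All modes are proportional to
$e^{-i\omega t}$. We use the harmonic decomposition of Ref.~\cite{hsw}.

Transverse vector harmonics on $S^3$ have $\ell\ge1$ and degeneracy $2\ell(\ell+2)$. Their
amplitude $\phi$ satisfies
\begin{equation}
(r\phi')'=r\,[F(m^2+(\ell+1)^2/r^2)-\omega^2]\,\phi .\label{vec}
\end{equation}
Scalar harmonics $Y$ have eigenvalue $\lambda=\ell(\ell+2)$ and degeneracy $(\ell+1)^2$. Write
$A=(-iu\,\dd t+v\,\dd x)Y+b\,\dd Y$. The definition of the electric field $w$, the $t$ and $x$
equations, and the Lorenz condition read
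\begin{equation}
\begin{aligned}
u'&=\omega v+Fw, & (r^3w)'&=m^2r^3u+\lambda r(u-\omega b),\\
\lambda(b'-v)&=r^2(\omega w+m^2v),\qquad & (r^3v)'&=\lambda rFb-\omega r^3u .
\end{aligned}\label{sys}
\end{equation}
The angular equation follows from these. Up to a constant, the conserved flux is
$r^3\operatorname{Im}[\bar b(\omega w+m^2v)-\bar uw]$.

On this background the FKKS ansatz \cite{fkks} amounts to
\begin{equation}
u=\omega b+\nu rv,\qquad w=\nu(\lambda b/r-2v),\qquad \lambda\nu^2+2\omega\nu=m^2 .\label{ans}
\end{equation}
Put $y=r^3v$ and $q=1+\nu^2r^2$. Substitution shows that all of Eqs.~(\ref{sys}) hold if
\begin{equation}
b'=\omega\nu rb+qy/r^3,\qquad y'=(\lambda rF-\omega^2r^3)b-\omega\nu ry .\label{by}
\end{equation}
For two such solutions, built from roots $\nu_1$ and $\nu_2$, the sesquilinear flux is
\[
(m^2+\lambda\nu_1\nu_2)\,(\bar b_1y_2-\bar y_1b_2)/2i .
\]
For $\ell\ge1$ the product of the two roots is $-m^2/\lambda$. The two families are thus
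flux-orthogonal and each is nondegenerate, so together they span the four-dimensional solution
space. For $\ell=0$ there is one root, $b$ is an auxiliary variable, and the solution space is
two-dimensional. No mode is lost, and each family is an independent scattering channel.

We label the channels by $\sigma=\pm1$ (scalar type) and $\sigma=0$ (vector type). With
$\gamma=\omega/m$, define
\begin{equation}
\Lambda=\sqrt{\lambda+\gamma^2}+\sigma\gamma\quad(\sigma=\pm1),\qquad \Lambda=\ell+1\quad(\sigma=0).
\end{equation}
The roots are $\nu=\sigma m/\Lambda$, and $\ell=0$ occurs only for $\sigma=+1$. At threshold
$\Lambda=\ell+1+\sigma$, and the total degeneracy of a given integer $\Lambda\ge1$ is
$(\Lambda-1)^2+2(\Lambda^2-1)+(\Lambda+1)^2=4\Lambda^2$.

Eliminating $y$ from Eq.~(\ref{by}) gives
\[
(r^3b'/q)'=(r^3/q)\,[F(m^2+\lambda/r^2+2\omega\nu/q)-\omega^2]\,b .
\]
Set $\phi=rb/\sqrt q$, and introduce $s\in\mathbb{R}$ by $\dd s=\dd\rho/F$, with $s-\rho\to0$ at
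infinity. This equation and Eq.~(\ref{vec}) then take the common form
\begin{equation}
\phi_{ss}+P\phi=0,\qquad
P=k^2r^2+m^2U-F\Lambda^2+Fz\,[\,2\sigma\gamma\Lambda-\dot F+F(2-3z)\,].\label{P}
\end{equation}
Here $z=\Lambda^2/(\Lambda^2+m^2r^2)$ for $\sigma=\pm1$, and $z=0$ for $\sigma=0$. No approximation
has been made.

Since $k^2r^2+m^2U=\omega^2r^2-Fm^2r^2$, the solutions behave as $e^{\pm i\omega x}$ at the horizon.
Far away,
\[
P\simeq k^2r^2+2m^2Q^2\rho+m^2\mu_h-\Lambda^2 .
\]
For $Q=0$ this gives Bessel's equation, and channels with $\Lambda^2>m^2\mu_h$ close at threshold
\cite{mef}. For $Q\neq0$ the term linear in $\rho$ eventually overcomes every centrifugal barrier.

\section{Tunneling Probability at the Mass Threshold}

\subsection{Transfer matrices}

For a positive, piecewise smooth function $p(s)$, the vector $X=(p^{1/2}\phi,\,p^{-1/2}\phi_s)^T$
obeys
\begin{equation}
X_s=\begin{pmatrix}p_s/2p&p\\-P/p&-p_s/2p\end{pmatrix}X .\label{X}
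\end{equation}
Let $\D(I)$ be the logarithm of the norm of the transfer matrix across an interval $I$. A unimodular
$2\times2$ matrix has the same norm as its inverse. Adjoining an interval $I'$ therefore changes
$\D(I)$ by at most $\D(I')$. A jump of $p$ costs at most $\frac12|\Delta\ln p|$ and is included in
the total variation $\Var\ln p$.

We use three estimates:
\begin{align}
\D(I)&\le\tfrac12\Var_I\ln p+\tfrac12\int_I\frac{|P-p^2|}{p}\,\dd s,\label{up}\\
\D(I)&\ge-\tfrac12\Var_I\ln p+\int_I\min\{p,|P|/p\}\,\dd s\qquad(P\le0\text{ on }I),\label{low}\\
\D(I)&\le C\sup_I\frac{|P_s|}{P^{3/2}}
+C\int_I\Big(\frac{|P_{ss}|}{P^{3/2}}+\frac{P_s^2}{P^{5/2}}\Big)\dd s\qquad(p^2=P>0).\label{LG}
\end{align}
The first is a bound of Visser's type \cite{visser}. It follows from the symmetric part of the
matrix in Eq.~(\ref{X}). For the second, note that the quadrant $X_1,X_2\ge0$ is invariant, and
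integrate the differential inequality for $X_1+X_2$. The third is the Liouville--Green bound
\cite{olver}, valid when $\eta=P_s/(8P^{3/2})$ satisfies $|\eta|\le1/2$. Indeed, the substitution
$X=\left(\begin{smallmatrix}1&-\eta\\-\eta&1\end{smallmatrix}\right)\tilde X$ reduces
Eq.~(\ref{X}) to a rotation plus $O(|\eta_s|+p\eta^2)$.

Take $p=\omega r$ near the horizon and $p=\sqrt P$ near infinity, and let $\D$ be the limit of
$\D(I)$ as $I$ exhausts the line. The transfer matrix then connects normalized ingoing and outgoing
waves, so
\begin{equation}
\Gamma=\frac1{\cosh^2\D}=\frac{4|j_-j_+|}{|W|^2},\qquad e^{-2\D}\le\Gamma\le4e^{-2\D}.\label{Gam}
\end{equation}
Here $W$ is the Wronskian of the solution $\phi_-$ that is ingoing at the horizon and the solution
$\phi_+$ that is outgoing at infinity. Their fluxes are
$j_\pm=\operatorname{Im}(\bar\phi_\pm\partial_s\phi_\pm)$.

\subsection{The far region}

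Put $\xi=\Lambda/(mQ)$ and write $P=k^2r^2+m^2U-\Lambda^2+\mathcal E$. For $r\ge R$ and $n=0,1,2$,
\begin{equation}
|\partial_s^n\mathcal E|\le C[\Lambda^2\psi+(\gamma\Lambda+1)z],\qquad
z\le\min\{1,\xi^2/r^2\}.\label{E}
\end{equation}
Call $r_o\ge R$ an \emph{outer radius} if $|\partial_s^n\mathcal E|\le(k^2r^2+m^2)/2$ for
$n=0,1,2$ and all $r\ge r_o$. Beyond such a radius,
\begin{equation}
m^2\le P_s\le8(P+\Lambda^2),\qquad|P_{ss}|\le CP_s .\label{mono}
\end{equation}
If $\gamma\Lambda+1\le C\Lambda^2$, Eq.~(\ref{E}) gives
\begin{equation}
|\partial_s^n\mathcal E|\le Cm^2r^{-1/2}\qquad(r\ge\xi^3),\label{Efar}
\end{equation}
so $\xi^3$ is an outer radius for large $\xi$.

Let $s_*$ lie beyond an outer radius and satisfy $P(s_*)\ge16+\Lambda^2$. Then $P_s\le16P$ for
$s\ge s_*$, and Eqs.~(\ref{LG}) and (\ref{mono}) give
\begin{equation}
\D(I)\le CP(s_*)^{-1/2}\qquad\text{for all }I\subset[s_*,\infty).\label{tail}
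\end{equation}
This holds uniformly in $k\ge0$.

Now suppose that $\xi\ge4$ and $\Lambda\ge1/2$, so that $\Lambda>m^{2/3}$. Beyond $s_o=s(r_o)$ take
$p^2=\max\{|P|,m^{4/3}\}$. Let $s_t$ be the first point $s\ge s_o$ at which $P\ge0$. By
Eq.~(\ref{mono}), the set $|P|\le m^{4/3}$ has length at most $2m^{-2/3}$, so it contributes $O(1)$
to the integrals in Eqs.~(\ref{up}) and (\ref{low}). As $P$ is increasing and exceeds $-\Lambda^2$,
the variation of $\ln p$ up to the first admissible $s_*$ is $O(\ln\Lambda\xi)$. Therefore
\begin{equation}
\D([s_o,s_t])=\int_{s_o}^{s_t}\!\sqrt{-P}\,\dd s+O(\ln\Lambda\xi),\qquad
\D([s_t,\infty))=O(\ln\Lambda\xi).\label{outer}
\end{equation}

\subsection{The jump of the spectrum}

Fix $m$ and a channel, and let $(\omega,r_h)$ range over a compact subset of
$[m,\infty)\times[Q,\infty)$. Then $\mathcal E$ and its first two derivatives are $O(\psi)$
uniformly. There is thus a common outer radius, and $P\to\infty$ uniformly because $U\to\infty$. By
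Eq.~(\ref{tail}), the contribution of large $r$ to $\D$ tends uniformly to zero.

Near the horizon $|P-\omega^2r^2|\le CF$ and $F\,\dd s=\dd\rho$. By Eq.~(\ref{up}), the region
$r<r_h+\epsilon$ contributes at most $C\epsilon$, whether or not the horizon is extremal.

Thus $\D$ is a uniform limit of continuous functions of $(\omega,r_h)$. It is finite and continuous
on the closed parameter set, and
\begin{equation}
\Gamma^0\equiv\lim_{\omega\downarrow m}\Gamma(\omega)=\frac1{\cosh^2\D(\omega=m)}>0 .\label{jump}
\end{equation}

To sum over channels we need a bound that excludes resonant transmission at high multipoles. We
claim that for any $m_1>0$ there is a $C_0$ such that
\begin{equation}
\Gamma\le4e^{-2\Lambda}\qquad\text{whenever }\omega\ge m\ge m_1\text{ and }\Lambda\ge C_0\omega .
\label{dom}
\end{equation}
The constants in the following proof are independent of $C_0$. For large $C_0$, the last term of
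Eq.~(\ref{P}) is at most $F\Lambda^2/4$ in absolute value, so
\[
P\le k^2r^2+m^2U-\tfrac34F\Lambda^2\le\omega^2r^2-\tfrac34F\Lambda^2 .
\]
By Eq.~(\ref{Flow}), $P\le0$ on $[r_1,R]$, where $r_1=r_h+C_1\omega/\Lambda$ for a fixed $C_1$. On
$r<r_1$ take $p=\omega r$. There $|P-p^2|\le CF\Lambda^2$, so this region costs at most $C\Lambda$.

Next let $r_o=\min\{\xi^3,\Lambda/4k\}$, so that $r_o\ge\Lambda/4\omega\ge C_0/4$. This is an outer
radius. For $r\ge\xi^3$ this follows from Eq.~(\ref{Efar}). For $r\ge\Lambda/4k$ it follows from
Eq.~(\ref{E}) and $\Lambda^2\le16k^2r^2$, because $\psi$ and $(\gamma\Lambda+1)/\Lambda^2$ are small.

On $[R,r_o]$ both $k^2r^2$ and $m^2U$ are at most $\Lambda^2/16$, so $P\le-\Lambda^2/4$. Take
$p=\Lambda/2$ on $[r_1,r_o]$. Apply Eq.~(\ref{low}) to the whole interval from $r_1$ to the turning
point $s_t$, on which $P\le0$. Together with Eq.~(\ref{outer}), this gives
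\[
\D\ge\frac\Lambda2\ln\frac{C_0}{4R}-C\Lambda ,
\]
which exceeds $\Lambda$ for large $C_0$. This proves Eq.~(\ref{dom}).

Since $\Lambda\ge\ell-\gamma$, the sum over channels converges locally uniformly. We conclude that
$N$ is positive and jointly continuous on $\omega\ge m$, $r_h\ge Q$, and that
\begin{equation}
N(\omega)\le C\omega^3,\qquad N_0\equiv N(m)\in(0,\infty).\label{N}
\end{equation}
For $T>0$ the spectral flux therefore jumps at $\omega=m$ from zero to $mN_0/[2\pi(e^{m/T}-1)]$.

\subsection{The tunneling exponent}

Now let $m$ be bounded above, let $0\le k\le m$, and let $\xi$ exceed a sufficiently large constant.
Then $\gamma\le\sqrt2$, $\Lambda>1/2$ and $\Lambda\le C\xi$. We take $r_o=\xi^3$ and first show that
the region $r<r_o$ contributes only $O(\Lambda\ln\xi)$.

On $r<r_1=r_h+1/\xi$ take $p=\omega r$. As above, the cost is $O(\Lambda)$. On $[r_1,\xi^3]$ take
the increasing function $p^2=\Lambda^2F+k^2r^2$. There Eq.~(\ref{Flow}) gives
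$m^2U\le C\Lambda^2F$, and hence $|P-p^2|\le C\Lambda^2F$. The integral in Eq.~(\ref{up}) is at most
\[
C\Lambda\int_{r_1}^{\xi^3}\frac{\dd r}{r\sqrt F}\le C\Lambda\ln\xi .
\]
The values of $p$ on this interval, and just outside its ends, lie between $cm$ and $Cm\xi^3$. The
variation and jumps of $\ln p$ therefore cost $O(\ln\xi)$.

It remains to evaluate the integral in Eq.~(\ref{outer}). Put $a=2m^2Q^2$ and $X_+=\max\{X,0\}$. We
use Eq.~(\ref{Efar}), the relation $\dd s=(1+O(\psi))\dd\rho$, and the inequality
$|X_+^{1/2}-Z_+^{1/2}|\le|X-Z|^{1/2}$. Extending the integral down to $\rho=0$, we obtain
\[
\D=\int_0^\infty\big(\Lambda^2-m^2\mu_h-a\rho-k^2r^2\big)_+^{1/2}\dd\rho+O(\Lambda\ln\xi).
\]
Let $\rho_k=\max\{0,\ln(1/kr_h)\}$, with $\rho_0=\infty$. The range $\rho>\rho_k$ contributes
$O(\Lambda\ln\xi)$, since the integrand is at most $\Lambda$ and vanishes for $kr>\Lambda$. On
$\rho<\rho_k$, dropping $k^2r^2$ changes the integral by at most $1$. Dropping $m^2\mu_h$ is a
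bounded shift of $\rho$ and changes it by $O(\Lambda)$. The remaining integral is elementary, and
Eq.~(\ref{Gam}) gives
\begin{equation}
\boxed{\;\ln\Gamma=-\frac{2}{3m^2Q^2}\Big[\Lambda^3-\big(\Lambda^2-2m^2Q^2\rho_k\big)_+^{3/2}\Big]
+O\Big(\Lambda\ln\frac{\Lambda}{mQ}\Big).\;}\label{main}
\end{equation}
The error is uniform in the channel and in $0\le k\le m$. It is also uniform for bounded $mQ$,
$r_h/Q$ and $\alpha/Q^2$, including extremality.

For $\ln\xi\ll\rho_k\ll\xi^2$ the exponent reduces to that of the Wigner law $(kr_h)^{2\Lambda}$.
For $kr_h\le e^{-\xi^2/2}$ it is constant. This plateau depends on the polarization: for large
$\ell$ at fixed $m$,
\begin{equation}
\ln\frac{\Gamma^0_{\ell,\sigma-1}}{\Gamma^0_{\ell,\sigma}}=\frac{2\ell^2}{m^2Q^2}+O(\ell\ln\ell),
\qquad\sigma=0,1 .
\end{equation}

\subsection{Light particles}

Fix $r_h>Q$, set $\omega=m$, and let $m\to0$. By Eq.~(\ref{main}), the channels with $\Lambda\ge2$
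contribute $O(e^{-4/m^2})$ to $N_0$. There remains the fourfold degenerate channel $\ell=1$,
$\sigma=-1$, which has $\Lambda=1$ and $\nu=-m$.

Normalize the ingoing solution by $b\simeq(r/r_h-1)^{-im/4\pi T}$ at the horizon. Its flux is
$|j_-|=mr_h^3/(1+m^2r_h^2)$. The Frobenius series is analytic in $m$ near zero. At fixed $r$, the
function $b$ and its derivative therefore converge to those of the regular solution of
\begin{equation}
\frac{\dd}{\dd r}\Big(r^3F\frac{\dd f}{\dd r}\Big)=3rf,\qquad f(r_h)=1 .\label{f}
\end{equation}
This solution is positive and increasing.

To follow $b$ out to $r_m=m^{-3}$, put $B=b/r$ and $\Delta=y/r^3-B$. Equation~(\ref{by}) becomes
\begin{equation}
B_s=(1+m^2r^2)\Delta+\psi B,\qquad\Delta_s=-(1+3F)\Delta-\psi B .
\end{equation}
For $r\ge R$ we have $1+3F>3$ and $|\psi_s|\le2\psi$. The second equation then gives
$|\Delta|\le C\psi\mathcal B$, where $\mathcal B(r)=|\Delta(R)|+\sup_{[R,r]}|B|$. Hence
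$|B_s|\le C(\psi+m^2U)\mathcal B$. By Gronwall's inequality, $\mathcal B$ is bounded on $[R,r_m]$
uniformly in $m$, and
\begin{equation}
B(r_m)-B(r)=O\big(\psi(r)+m^2\ln^2m\big).\label{B}
\end{equation}
The same estimate at $m=0$ shows that the limit
\begin{equation}
\mathcal A=\lim_{r\to\infty}r_hf(r)/r\label{A}
\end{equation}
exists. It is positive, since otherwise $f=O(r\psi)$ would tend to zero. Letting first $m\to0$ and
then $r\to\infty$ in Eq.~(\ref{B}) gives $B(r_m)\to\mathcal A/r_h$. At $r=r_m$ we thus have
\begin{equation}
\phi_-=\frac{\mathcal Ar_m}{mr_h}\,(1+o(1)),\qquad\partial_s\phi_-/\phi_-=1+o(1).\label{phim}
\end{equation}

For $r\ge r_m$, Eq.~(\ref{Efar}) gives $P=a(s-s_1)+\delta P$, with $s_1=(1-m^2\mu_h)/a$ and
$\delta P=O(m^2r^{-1/2})$. Without $\delta P$, the outgoing solution of unit flux is
\[
\chi=\sqrt\pi\,a^{-1/6}\,(\mathrm{Bi}+i\,\mathrm{Ai})\big(a^{1/3}(s_1-s)\big).
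\]
Its modulus decreases with $s$, because
$\mathrm{Ai}^2(X)+\mathrm{Bi}^2(X)=\pi^{-3/2}\int_0^\infty e^{Xt-t^3/12}\,t^{-1/2}\dd t$
\cite{dlmf}. Writing $\phi_+=\chi(1+\varepsilon)$, we have
\[
\varepsilon_s=\chi^{-2}\int_s^\infty\delta P\,\chi^2(1+\varepsilon)\,\dd s .
\]
Iteration gives $|\varepsilon|+|\varepsilon_s|=O(m^2r^{-1/2})$. The large-argument form of
$\mathrm{Bi}$ now shows that, at $r=r_m$, $\partial_s\phi_+/\phi_+=-1+o(1)$ and
\begin{equation}
\ln|\phi_+|=\frac{2}{3a}\,[1-m^2\mu_h-a\,s(r_m)]^{3/2}+o(1)
=\frac{1}{3m^2Q^2}-\frac{\mu_h}{2Q^2}-\ln\frac{r_m}{r_h}+o(1).\label{phip}
\end{equation}
The matching radius cancels from $|W|=2|\phi_-\phi_+|(1+o(1))$. Equation~(\ref{Gam}) and the
degeneracy $4$ give
\begin{equation}
\boxed{\;N_0=\frac{4(mr_h)^3}{\mathcal A^2}
\exp\Big(\frac{r_h^2+2\alpha}{Q^2}-\frac{2}{3m^2Q^2}\Big)\,(1+o(1)),\qquad m\to0 .\;}\label{light}
\end{equation}
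The constant $\mathcal A$ depends only on the background, through Eqs.~(\ref{f}) and (\ref{A}). The
jump is smaller than every power of $m$, so no power series in the mass can detect it. At $r_h=Q$,
Eq.~(\ref{main}) gives the same exponential, with an error $O(\ln(1/mQ))$ in the exponent.

\subsection{Heavy particles}

Fix $r_h\ge Q$, set $\omega=m$, and let $m\to\infty$. Write $\Lambda=\beta m$. By Eq.~(\ref{dom})
with $m_1=1$, the channels with $\beta\ge C_0$ contribute $o(1)$ to $N_0$. For $\beta\le C_0$,
\begin{equation}
P=m^2F(H-\beta^2)+O(mF),\qquad|P_s|+|P_{ss}|\le Cm^2F .\label{Pheavy}
\end{equation}
Fix $\epsilon>0$, on which the constants may now depend.

If $\beta\le\beta_0-\epsilon$, then $P\ge cm^2U$ everywhere. Since $\int U^{-3/2}\dd\rho<\infty$,
Eq.~(\ref{LG}) gives $\D=O(1/m)$, and so $\Gamma^0\to1$ uniformly.

If $\beta_0+\epsilon\le\beta\le C_0$, the same argument shows that the two ends, where
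$H\ge2C_0^2$, contribute $O(1/m)$. For small $\delta>0$, the set $H\le\beta^2-\delta$ is a single
interval by Section II. On it $P\le0$ for large $m$, and Eq.~(\ref{low}) with $p=m$ gives a
contribution of at least $cm$, with $c$ independent of $\delta$. On the remaining bounded set
$P\ge-2\delta m^2$. There we take $p^2=\max\{P,\delta m^2\}$, and Eq.~(\ref{up}) bounds the cost,
including the jumps of $p$, by $C\sqrt\delta\,m+C_\delta$. Choosing $\delta$ small shows that
$\Gamma^0\to0$ uniformly.

Summing the degeneracies $4\Lambda^2$ and letting $\epsilon\to0$, we find
\begin{equation}
N_0=\tfrac43\,(m\beta_0)^3\,(1+o(1)),\qquad m\to\infty .\label{heavy}
\end{equation}
This is the number of classically captured states.

\section{Luminosity and Approach to the Remnant}

Fix $m$, $Q$ and $\alpha$, and let $N_*>0$ be the value of $N_0$ at $r_h=Q$. Substitute
$\omega=m+T\zeta$ in Eq.~(\ref{flux}). The joint continuity of $N$ and the bound (\ref{N}) allow
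dominated convergence as $r_h\downarrow Q$, and give
\begin{equation}
\mathcal L=\frac{mN_*}{2\pi}\,T\,e^{-m/T}\,(1+o(1)).\label{lum}
\end{equation}

We now adopt the usual adiabatic model $\dd E/\dd t=-\mathcal L$, with $Q$ fixed and the Proca field
as the only radiating species. With $G$ the five-dimensional Newton constant, energy differences at
fixed $Q$ are given by $E=(3\pi/8G)(r_h^2-2Q^2\ln r_h)+\text{const}$. By Eq.~(\ref{temp}),
\[
\frac{\dd E}{\dd r_h}=\frac{3\pi^2}{2G}\,T\,(r_h^2+4\alpha),\qquad
\frac{\dd T}{\dd r_h}\bigg|_{r_h=Q}=\frac{1}{\pi(Q^2+4\alpha)} .
\]
Since $\mathcal L$ is continuous and positive for $r_h>Q$, the radius decreases to $Q$. Near that
value, Eq.~(\ref{lum}) gives
\begin{equation}
\frac{\dd}{\dd t}\frac mT=\frac1{t_0}\Big(\frac mT\Big)^2e^{-m/T}(1+o(1)),\qquad
t_0=\frac{3\pi^4(Q^2+4\alpha)^2}{GN_*}.
\end{equation}
Integration yields $t=t_0(T/m)^2e^{m/T}(1+o(1))$, and hence
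\begin{equation}
\frac mT=\ln\frac t{t_0}+2\ln\ln\frac t{t_0}+o(1),\qquad
r_h-Q=\pi(Q^2+4\alpha)\,T\,(1+o(1)).\label{late}
\end{equation}
In this model the remnant is the extremal black hole, and it is approached only logarithmically in
time. No adjustable loop coefficient enters. For light fields the time scale is
$t_0=\exp[2/(3m^2Q^2)+O(\ln(1/mQ))]$ at fixed background.

\section{Conclusion}

We have determined how the mass and polarization of a spin-1 particle affect its emission from the
5D EYMGB black hole near threshold. The Yang--Mills logarithm keeps every channel open at
$\omega=m$, however light the particle is. The tunneling exponent saturates at a value cubic in
$\Lambda=\ell+1+\sigma$, and the spectrum starts with a jump. The height of the jump is
nonperturbative in the mass for light particles and tends to the classical capture value for heavy
ones. All of these results hold for $\alpha=0$ as well, and so cover the 5D Einstein--Yang--Mills
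black hole.

The results of Section IV and Eq.~(\ref{lum}) are statements about a test field on a fixed
background. For light fields the plateau is reached only at exponentially small momenta.
Equation~(\ref{late}) assumes in addition the adiabatic model, which omits other radiating species
and cannot describe the stage at which the energy above extremality is comparable to $m$. We have not
studied the stability of the background, for which a non-Abelian instability has been reported at
$\alpha=0$ \cite{brzo}. Nor have we computed loop corrections to the entropy, which require the
backreaction of the field.

\end{document}
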